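\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\pliminf}{pliminf}
\DeclareMathOperator*{\plimsup}{plimsup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
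\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\title{Exact Optimality of Orthogonal AMP under a Linear Budget of Spectral Queries for Spiked Matrix Models with Rotationally Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a rank-one spike in rotationally invariant noise, Dudeja, Liu and Ma proved that orthogonal approximate message passing (OAMP) has the smallest error among entrywise Lipschitz iterations run for a fixed number of steps. We show that it remains optimal against arbitrary adaptive algorithms whose budget is linear in the dimension $N$. An algorithm may multiply vectors of its choice by the eigenvector matrix of the data or by its transpose, with unlimited computation in between. For trace-ensemble noise it also receives every eigenvalue, and the answers are exact. For general noise it sees the spectrum at any fixed resolution, with $o(N)$ bits of precision per entry. If the OAMP fixed point is stable, there is a single $\delta>0$ such that $\delta N$ queries do not improve on the limiting error of OAMP by any positive amount. Without stability, $t$ rounds of $o(N)$ queries do not improve on $t$ iterations. Both results cover zero-mean priors, where they establish the optimality of spectrally initialized OAMP.
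\end{abstract}

\tableofcontents

\section{Introduction}
In the spiked matrix model, an unknown vector $x\in\R^N$ is observed through the symmetric matrix
\begin{equation}\label{eq:model}
Y=\frac{\theta}{N}xx^\top+W,
\end{equation}
where $\theta>0$ and $W$ is noise. Approximate message passing (AMP) is believed to give the smallest error that can be reached efficiently. The evidence consists of lower bounds for restricted classes of algorithms. This paper enlarges the class when $W$ is rotationally invariant.

\paragraph{Wigner Noise Model} Three kinds of lower bounds are available for Gaussian noise.
\begin{itemize}
\item \emph{First-order methods.} Bayes AMP is optimal among entrywise Lipschitz iterations with a fixed number of steps \cite{CMW,MWu}.
\item \emph{Low-degree polynomials.} It is optimal among polynomials of constant degree \cite{MW} and of degree $o(N^{1/60})$ \cite{Li}. Fu, Jones, Sohn and Wein \cite{FJSW} reach degree $o(N)$ when the AMP fixed point is stable.
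\item \emph{Matrix--vector queries.} Simchowitz, El Alaoui and Recht \cite{SER} show that any adaptive algorithm needs order $\log N$ products to find a spherical spike; see also \cite{BN}. These bounds do not address the limiting error under a structured prior.
\end{itemize}

\paragraph{Rotationally Invariant Noise Model} Fan \cite{Fan} analyzed AMP for noise with Haar eigenvectors. Barbier et al.\ \cite{BCMS,BCMX} observed that one should apply a function to the eigenvalues of $Y$, and predicted the Bayes risk for trace ensembles. The closest work to ours is that of Dudeja, Liu and Ma \cite{DLM}. Their Theorem~2 says that a suitable OAMP algorithm is optimal, at each fixed $t$, among the iterations
\begin{equation}\label{eq:gfom}
r_t=\Psi_t(Y)\,f_t(r_1,\dots,r_{t-1};a)+g_t(r_1,\dots,r_{t-1};a),
\end{equation}
where $a$ is side information. Here $\Psi_t$ is continuous, $f_t$ and $g_t$ are entrywise and Lipschitz, and none of them depends on $N$. This excludes spectral initialization and a diverging number of iterations, which \cite{DLM} lists as open directions. State evolution with spectral initialization is studied in \cite{MV,MoV,ZWF,CLM}. We know of no lower bound in this model that matches OAMP and allows arbitrary adaptive processing or a growing budget.

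\paragraph{Our Contributions} We give the algorithm query access to the eigenbasis of $Y$ and place no restriction on what it does with the answers (Definition~\ref{def:alg}).
\begin{itemize}
\item At a stable fixed point, no algorithm with $\delta N$ queries beats OAMP, for a constant $\delta>0$ depending only on the model (Theorem~\ref{thm:exact}). The bound has no additive loss depending on $\delta$. Thus the optimal error is \emph{constant} from a slowly diverging budget up to a linear one.
\item With no stability or smoothness assumption, $t$ rounds with $o(N)$ queries in total do not beat $t$ iterations of OAMP. There is also a bound for any number of rounds (Theorem~\ref{thm:rounds}).
\item For trace ensembles the bounds hold although the algorithm knows all the eigenvalues. It may use any data-dependent matrix denoisers and request any eigenvectors, within its budget.
\end{itemize}

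\paragraph{Related Techniques} Conditioning a Haar matrix on past products is standard for vector AMP \cite{RSF,Tak}, and likelihood ratios for adaptive queries appear in \cite{SER}. The proof of Theorem~\ref{thm:exact} uses a second moment conditioned on AMP iterates, an idea of Bolthausen \cite{Bol} that was applied to rotationally invariant regression in \cite{LFSW}. We restrict it to small overlaps, as in \cite{FP}, and combine it with a planting argument in the style of \cite{ACO}. Our decorrelation step is in the spirit of correlation rounding \cite{RT}.

\paragraph{Organization} Section~\ref{sec:pre} fixes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ideas} gives the main intermediate statements and derives Theorem~\ref{thm:rounds}. The appendices contain the remaining proofs.

\paragraph{Notation} We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $W_1$ for the Wasserstein distance. ``With high probability'' (w.h.p.) means with probability tending to one. We write $\pliminf Z_N\ge c$ if $Z_N\ge c-\eps$ w.h.p.\ for every $\eps>0$, and define $\plimsup$ likewise. Constants $C$ depend only on the model and may change between lines. All other parameters are fixed before $N\to\infty$.

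\section{Preliminaries}\label{sec:pre}
\subsection{Signal and Noise Models}
The following assumption is in force throughout.
\begin{assumption}\label{as:model}
The pairs $(x_i,a_i)$ are i.i.d.\ copies of a finite-dimensional pair $(X,A)\sim\Pi$ with $\E X^2=1$ and $\E|A|^2<\infty$, and $X$ is not a function of $A$. The matrix $W$ is independent of $(x,a)$, and its law is invariant under orthogonal conjugation. Its norm is w.h.p.\ bounded by a constant. Its empirical spectral law converges weakly in probability to a compactly supported law $\mu$ with a H\"older continuous density.
\end{assumption}

\subsection{Spectral Measure in the Signal Direction}
Let $(\lambda_i,u_i)$ be the eigenpairs of $Y$, and put
\[
\nu_N=\frac1N\sum_i\ip{u_i}{x}^2\delta_{\lambda_i},\qquad
\phi(\lambda)=\lim_{\eta\downarrow0}\Big|1-\theta\int\frac{\mu(ds)}{\lambda+\mathrm{i}\eta-s}\Big|^2 .
\]
The function $\phi$ is bounded and continuous on $\R$.
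\begin{fact}[{\cite[Lemma 1]{DLM}}]\label{fact:nu}
$\nu_N$ converges weakly in probability to a compactly supported probability measure $\nu$, and $\mu=\phi\,\nu$. The singular part of $\nu$ is carried by $\{\phi=0\}$ and has mass $1-\int\phi^{-1}d\mu$.
\end{fact}
The results of \cite{DLM} are stated for deterministic noise eigenvalues. They apply here by conditioning on the eigenvalues and passing to subsequences. By interlacing, the empirical spectral law of $Y$ also tends to $\mu$.

\subsection{Gaussian Channels}
Let $Z\sim N(0,1)$ be independent of $(X,A)$. For $\gamma,\rho\ge0$ define
\begin{align*}
M(\gamma)&=\E\Var(X\mid\sqrt\gamma X+Z,A), & f(\gamma)&=\frac1{M(\gamma)}-1-\gamma,\\
L(\rho)&=\int\frac{\mu(d\lambda)}{\phi(\lambda)+\rho}, & g(\rho)&=\frac1{L(\rho)}-1-\rho .
\end{align*}
The functions $M$ and $L$ are positive, continuous and non-increasing, and at most $1$. The functions $f$ and $g$ are non-negative, continuous and non-decreasing. For $f$ this is \cite[Appendix A.2]{DLM}. For $g$ it follows from the Cauchy--Schwarz inequality. Jensen's inequality gives $g\le\int\phi\,d\mu-1$.

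The next assumption, taken from \cite{DLM}, is used only to run OAMP.
\begin{assumption}\label{as:lip}
For each $\gamma\ge0$, the map $(y,a)\mapsto\E[X\mid\sqrt\gamma X+Z=y,A=a]$ is continuously differentiable and Lipschitz.
\end{assumption}

\section{Main Results}\label{sec:main}
\subsection{Query Algorithms}
We consider two settings. Each specifies spectral data $\zeta$ and an orthogonal matrix $U$.
\begin{itemize}
\item[(T)] \emph{Trace ensemble.} $W$ has density proportional to $\exp(-\frac N2\Tr V(W))$ for some $V\in C^1(\R)$. Then $\zeta$ is the list of all eigenvalues of $Y$, and $U$ is the matrix of eigenvectors, with independent random signs. Queries are answered exactly.
\item[(G)] \emph{General noise.} $W$ is any noise satisfying Assumption~\ref{as:model}. Fix an \emph{admissible} partition of $\R$: finitely many intervals, each of positive $\nu$-measure and with $\nu$-null endpoints. Then $\zeta$ lists the number of eigenvalues of $Y$ in each cell. For each cell, $U$ contains a uniformly random orthonormal basis of the corresponding spectral subspace. The answer to a query of unit norm is perturbed by independent $N(0,\sigma_N^2I)$ noise, where $\sigma_N\le1$ and $\log(1/\sigma_N)=o(N)$.
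\end{itemize}

\begin{definition}\label{def:alg}
A \emph{query algorithm} receives $a$, $\zeta$ and a random seed. It then makes a sequence of \emph{analysis} queries $u\mapsto U^\top u$ and \emph{synthesis} queries $u\mapsto Uu$, and outputs $\hat x\in\R^N$. The type and vector of each query, and the output, are arbitrary measurable functions of everything seen so far, and may depend on $N$. The algorithm uses \emph{$t$ rounds} if its queries split into $2t$ consecutive, possibly empty, batches that are alternately of analysis and synthesis type, starting with analysis. Its error is
\[
\err(\hat x)=\min_{\beta\in\R}\frac{|x-\beta\hat x|^2}{N}.
\]
\end{definition}
This error ignores sign and scale, so a lower bound on it also bounds the mean squared error from below.

A product $\Psi(Y)u$ costs two queries and one round. In setting (T) this holds for every function $\Psi$, so \eqref{eq:gfom} is a $t$-round algorithm with $2t$ queries. In setting (G) it holds for functions that are constant on cells. If the eigenvalues of $Y$ approach the support of $\nu$, such functions approximate any continuous $\Psi(Y)$ in operator norm, and hence approximate \eqref{eq:gfom} arbitrarily well.

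\begin{remark}
For general noise, some limit on the resolution is necessary. Suppose $W$ has $B_N$ distinct deterministic eigenvalues, with $B_N\to\infty$ and $B_N=o(N)$. Let $\Psi$ be the indicator of the complement of this spectrum. By strict interlacing, $\Psi(Y)$ projects onto the span of $x,Wx,W^2x,\dots$. This span consists of $x$ and a uniformly random subspace of $x^\perp$ of dimension $B_N-1$. Hence $\Psi(Y)\E[x\mid a]=(1-M(0))x+o(\sqrt N)$, and one product recovers $x$ whenever $M(0)<1$.
\end{remark}

\subsection{The Optimal OAMP Algorithm}
In the variable $\gamma=\omega/(1-\omega)$, the state evolution of \cite{DLM} reads
\begin{equation}\label{eq:se}
\gamma_0=0,\qquad \rho_t=f(\gamma_{t-1}),\qquad \gamma_t=g(\rho_t).
\end{equation}
We use this recursion also when $M(0)=1$, in which case $\rho_1=0$. The sequences increase to finite limits $\gamma_*$ and $\rho_*$, and
\[
v:=M(\gamma_*)=L(\rho_*)=\frac1{1+\gamma_*+\rho_*}.
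\]
We also put $\gamma^+=\inf\{\gamma\ge0:g(f(\gamma))<\gamma\}$. This is a fixed point of $g\circ f$, and $\gamma^+\ge\gamma_*$.

\begin{proposition}\label{prop:attain}
Let Assumption~\ref{as:lip} hold, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $M(0)<1$.
\item[(b)] $M(0)=1$ and $\nu$ has no singular part.
\item[(c)] $M(0)=1$, the singular part of $\nu$ is one atom $\lambda_c$, the top eigenvalue of $Y$ tends to $\lambda_c$ in probability, and $\plimsup\lambda_2<\lambda_c$ for the second largest.
\end{itemize}
In setting (T), OAMP uses $t$ rounds and at most $2t$ queries, and satisfies $\plimsup\err\le M(\gamma_t)$. In case (c) it starts from the top eigenvector. In setting (G) the same holds up to any $\eps>0$, for every sufficiently fine admissible partition.
\end{proposition}
This is essentially contained in \cite{DLM}. Appendix~\ref{app:attain} supplies the adjustments.

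\subsection{Optimality Results}
Define
\[
S_x=\E\big[\Var(X\mid\sqrt{\gamma_*}X+Z,A)^2\big],\qquad S_z=\int\frac{d\mu}{(\phi+\rho_*)^2},\qquad \Delta=\frac1{S_x}+\frac1{S_z}-\frac1{v^2}.
\]
\begin{definition}\label{def:stable}
The fixed point is \emph{stable} if $\Delta>0$. In the boundary case $\gamma_*=0$ we also require $X$ to be sub-Gaussian, and in the boundary case $\rho_*=0$ we also require $\min\phi>0$.
\end{definition}
The derivative of $M$ is minus the mean square of the conditional variance \cite[Proposition 9]{GWSV}. Hence $f'(\gamma_*)=S_x/v^2-1$ and $g'(\rho_*)=S_z/v^2-1$, and $\Delta>0$ is equivalent to $(g\circ f)'(\gamma_*)<1$. In particular, stability implies $\gamma^+=\gamma_*$. For Gaussian noise the condition reads $\theta^2S_x<1$, as in \cite{FJSW}. Neither boundary case occurs when $M(0)<1$: then $\rho_*>0$, and $g(\rho_*)=0$ would force $\nu=\mu$, although their means differ by $\theta$.

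\begin{theorem}\label{thm:exact}
Let Assumption~\ref{as:lip} hold and let the fixed point be stable. There is $\delta=\delta(\Pi,\mu,\theta)>0$ such that, in settings (T) and (G), every query algorithm with at most $\delta N$ queries satisfies
\[
\pliminf_{N\to\infty}\ \err(\hat x)\ \ge\ M(\gamma_*).
\]
\end{theorem}

The second theorem needs neither stability nor Assumption~\ref{as:lip}.
\begin{theorem}\label{thm:rounds}
In settings (T) and (G), the following hold.
\begin{enumerate}
\item For each fixed $t$, every $t$-round algorithm with $o(N)$ queries satisfies $\pliminf\err(\hat x)\ge M(\gamma_t)$.
\item For every $\eps>0$ there is $\delta>0$ such that every algorithm with at most $\delta N$ queries satisfies $\pliminf\err(\hat x)\ge M(\gamma^+)-\eps$.
\end{enumerate}
\end{theorem}
In the cases of Proposition~\ref{prop:attain}, OAMP attains the bound of Theorem~\ref{thm:rounds}(1), and it approaches the bound of Theorem~\ref{thm:exact} as $t\to\infty$.

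\subsection{Information-Theoretic and Computational Limits}
In setting (T), $N$ queries reveal $Y$. So the linear order of the budget is best possible whenever OAMP is not Bayes optimal, as happens for sparse priors in Gaussian noise \cite{LM}. For the same reason, the theorems do not cover all polynomial-time algorithms. They do cover exponential-time computation on all the eigenvalues together with $\delta N$ adaptively chosen eigenvectors or products with $U$ and $U^\top$.

\section{Proof Ideas}\label{sec:ideas}
\subsection{Reduction to a Haar Matrix}
Put $z=U^\top x$. The first step shows that, up to a small exponential factor, $z$ behaves like a Gaussian vector with precisions $\phi(\lambda_i)$. From now on $\zeta$ may contain additional data, including the seed.

\begin{definition}\label{def:dom}
Let $\kappa\in(0,1)$. Suppose that $\zeta$ determines positive numbers $\psi_1,\dots,\psi_N\in[\min\phi,1+\sup\phi]$ whose empirical law is within $W_1$-distance $\kappa$ of the law of $\phi$ under $\mu$. Put $D=\diag(\psi)$ and $J=(\det D)^{1/2}$. A \emph{null law} $\P_0$ makes $(x,a)\sim\Pi^{\otimes N}$, $\zeta$ and a Haar matrix $U$ independent. A law $\P$ of $(x,a,\zeta,U)$ is \emph{$\kappa$-dominated} if, for some null law,
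\[
\frac{d\P}{d\P_0}\le e^{\kappa N}J\,\one_{\cT},\qquad
\cT=\big\{\,\big||x|^2-N\big|\le\kappa N,\ \ z^\top Dz\le(1+\kappa)N\,\big\}.
\]
\end{definition}

\begin{proposition}\label{prop:dom}
Fix $\kappa>0$. Every query algorithm in setting (T) or (G) can be simulated by an algorithm that receives exact answers under a $\kappa$-dominated law. The simulation uses the same numbers of queries and rounds, and changes the law of $(x,\hat x)$ by $o(1)$ in total variation. In setting (G) it may use any sufficiently fine admissible refinement of the partition, and its matrix is w.h.p.\ within $o(1)$ in operator norm of the matrix $U$ of that refinement.
\end{proposition}
The proof is in Appendix~\ref{app:dom}.

\subsection{Accounting for Adaptive Queries}
By linearity, we may assume that each query is a unit vector orthogonal to those already known on its side. A redundant query is replaced by a new one of the same type. After $j$ queries the algorithm knows orthonormal frames
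\[
P_j=(p_1,\dots,p_j),\qquad Q_j=(q_1,\dots,q_j),\qquad UQ_j=P_j .
\]
An analysis query chooses $p_j$ and receives $q_j$. A synthesis query does the reverse. We write $x_\perp$ and $z_\perp$ for the components of $x$ and $z$ orthogonal to the current frames. Under a null law, given $x$ and the transcript, $U$ is uniform subject to $UQ_j=P_j$ \cite{RSF,Tak}. Each answer is therefore a uniform unit vector orthogonal to the current frame.

Let $\hat c_i$ be $\ip{p_i}{x}=\ip{q_i}{z}$ rounded toward zero to an integer. The \emph{history} of the first $j$ queries consists of their types and of $\hat c=(\hat c_1,\dots,\hat c_j)$. It determines
\[
d_i=1-\frac1N\sum_{l\le i}\hat c_l^2,\qquad
\Gamma_j=\sum_{\substack{i\le j\\ \text{synthesis}}}\Big(\frac1{d_i}-\frac1{d_{i-1}}\Big),\qquad
R_j=\sum_{\substack{i\le j\\ \text{analysis}}}\Big(\frac1{d_i}-\frac1{d_{i-1}}\Big).
\]
Thus $1/d_j=1+\Gamma_j+R_j$. On $\cT$, and for $j\le\kappa N$,
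\begin{equation}\label{eq:round}
|P_j^\top x-\hat c|\le\sqrt j,\qquad
|x-P_j\hat c|^2\le|x|^2-|\hat c|^2\le N(d_j+\kappa),\qquad
\Big|\frac{|x_\perp|^2}N-d_j\Big|\le C\sqrt\kappa .
\end{equation}

Once the history is fixed, the transcript can be simulated from Gaussian observations of $x$ and $z$, with total signal-to-noise ratios $\Gamma_j$ and $R_j$. There are only $e^{C\sqrt\kappa N}$ histories, whereas beating the minimum error in a Gaussian channel is exponentially unlikely. This gives the following statement, proved in Appendix~\ref{app:compare}.

\begin{proposition}\label{prop:step}
For every $\eps>0$ there is $\kappa_0>0$ with the following property. Under a $\kappa_0$-dominated law, for every algorithm with at most $\kappa_0N$ queries, w.h.p.\ all $d_j$ are positive, and for all $j$:
\[
R_{j+1}\le f(\Gamma_j)+\eps\ \text{ if query $j+1$ is analysis},\qquad
\Gamma_{j+1}\le g(R_j)+\eps\ \text{ if it is synthesis}.
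\]
\end{proposition}

\begin{corollary}\label{cor:box}
For every $\eps>0$ there is $\kappa_0>0$ such that, under the same conditions, w.h.p.\ at all times
\[
\Gamma_j\le\gamma^++\eps,\qquad R_j\le f(\gamma^+)+\eps,\qquad |x_\perp|^2/N\ge M(\gamma^+)-\eps .
\]
\end{corollary}
\begin{proof}
Choose $\gamma'\ge\gamma^+$ close to $\gamma^+$ with $g(f(\gamma'))<\gamma'$. Then choose a small $\eps'>0$ with $g(f(\gamma')+\eps')+\eps'\le\gamma'$, and apply Proposition~\ref{prop:step} with $\eps'$. Each query changes only one of $\Gamma_j$ and $R_j$. By monotonicity, the pair never leaves $[0,\gamma']\times[0,f(\gamma')+\eps']$. In this box $d_j\ge M(\gamma')-\eps'$. Continuity and \eqref{eq:round} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Apply Proposition~\ref{prop:dom} with a small $\kappa$, and append $\hat x$ as a final analysis query. Afterwards $\err(\hat x)\ge|x_\perp|^2/N$, so part 2 follows from Corollary~\ref{cor:box}.

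For part 1, let $\gamma_0^\eps=0$, $\rho_\ell^\eps=f(\gamma_{\ell-1}^\eps)+\eps$ and $\gamma_\ell^\eps=g(\rho_\ell^\eps)+\eps$. These sequences are non-decreasing. During an analysis batch $\Gamma$ is constant, and during a synthesis batch $R$ is constant. By Proposition~\ref{prop:step} and induction, $R\le\rho_\ell^\eps$ and $\Gamma\le\gamma_\ell^\eps$ after round $\ell$. After the final query, $1/d\le1+\gamma_t^\eps+f(\gamma_t^\eps)+\eps$, so $d\ge M(\gamma_t^\eps)-\eps$. Now use \eqref{eq:round} and let $\eps,\kappa\to0$.
\end{proof}

\subsection{Removing the Loss at a Linear Budget}
The counting argument loses an amount that depends on $\delta$. To remove this loss, we show that the possible improvements over OAMP have a gap.

Run OAMP first, and let $m$ be the resulting estimate. Let $x,x'$ be two posterior samples given the final transcript, and put $r=\ip{x-m}{x'-m}/N$. Any improvement over OAMP makes $|r|$ of order one with positive probability. Corollary~\ref{cor:box} shows that $|r|\le r_0$ for a small constant $r_0$, provided $\delta$ is small.

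After $o(N)$ further queries, the unexplored parts of the two samples are almost orthogonal. They can then be realized with \emph{one} matrix $U$. This eliminates the algorithm from the calculation, leaving a second moment with exponent $-\Delta r^2/2+O(|r|^3)$ and no dependence on $\delta$. The exponent is negative for $0<|r|\le r_0$, so $r$ must vanish. Appendix~\ref{app:exact} gives the proof.

\section{Conclusion and Future Work}
At a stable fixed point, OAMP remains exactly optimal when a fixed iteration budget is replaced by a linear budget of spectral queries. Two questions remain open. First, we do not determine the largest admissible $\delta$, or the optimal error beyond it. A natural conjecture is that the optimal error is a step function of the budget, with values at fixed points of \eqref{eq:se}. Second, when $g\circ f$ is tangent to the diagonal at $\gamma_*$, only Theorem~\ref{thm:rounds} applies, and its second bound need not match OAMP if $\gamma^+>\gamma_*$.

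\appendix
\section{Reduction to a Dominated Law (Proposition~\ref{prop:dom})}\label{app:dom}
In each setting we show that the requirements on $\psi$, the event $\cT$, and the bound $d\P/d\P_0\le e^{o(N)}J$ hold w.h.p. We then condition $\P$ on this event, which at most doubles the density. We also condition $\P_0$ on the requirements on $\psi$, which can only decrease the density.

\subsection{Trace Ensembles}
Let $\Lambda$ be the diagonal matrix of eigenvalues of $Y$, and put $\psi_i=\phi(\lambda_i)+\kappa/2$. By Fact~\ref{fact:nu}, $z^\top Dz/N\to1+\kappa/2$. So $\cT$ and the requirements on $\psi$ hold w.h.p. Define
\[
H(\Lambda,z)=\exp\Big(-\frac N2\Tr V\big(\Lambda-\tfrac\theta Nzz^\top\big)\Big),
\]
and let $\bar H(\Lambda)$ be its average over the sphere $|z|=\sqrt N$. By Weyl's integration formula, given $x$, the pair $(\Lambda,U)$ has density proportional to $H(\Lambda,U^\top x)\prod_{i<j}|\lambda_i-\lambda_j|$ with respect to Lebesgue and Haar measure. The constant does not depend on $x$. Under $\P_0$, give $\Lambda$ the law it has for a signal of norm $\sqrt N$. Then $d\P/d\P_0=H(\Lambda,z)/\bar H(\Lambda)$.

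For $w\in\R^N$ write $\nu_w=N^{-1}\sum_iw_i^2\delta_{\lambda_i}$. By passing to subsequences, it suffices to prove $H/\bar H\le e^{o(N)}J$ along deterministic sequences in which $\Lambda$ is bounded, its empirical law tends to $\mu$, and $\nu_z\to\nu$.

First, $\nu_w\to\nu$ implies $H(\Lambda,w)=e^{o(N)}H(\Lambda,z)$. Indeed, for polynomial $V$, the difference $\Tr V(\Lambda-\theta ww^\top/N)-\Tr V(\Lambda)$ is a fixed polynomial in finitely many moments of $\nu_w$. Changing $V'$ by at most $\eps$ on a large compact interval changes this difference by at most $\eps\theta|w|^2/N$. So the claim extends to $V\in C^1$.

Next, let $\xi\sim N(0,I_N)$ and $w=D^{-1/2}(\xi+\sqrt{\kappa/2}\,z)$. In probability,
\[
\nu_w\to\frac{\mu+(\kappa/2)\nu}{\phi+\kappa/2}=\nu .
\]
Hence there are sets $S_N$ of probability at least $1/2$ on which, uniformly, $\nu_w\to\nu$ and $|\xi|^2/N\to1$. The density of $w$ on $S_N$ is at most $J(2\pi e)^{-N/2}e^{o(N)}$. So $S_N$ has volume at least $(2\pi e)^{N/2}e^{-o(N)}/J$. It lies in a ball of radius $(1+o(1))\sqrt N$, whose volume is $(2\pi e)^{N/2}e^{o(N)}$. The directions of the points of $S_N$ therefore have normalized spherical measure at least $e^{-o(N)}/J$. Integrating over these directions gives $\bar H(\Lambda)\ge e^{-o(N)}H(\Lambda,z)/J$.

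\subsection{General Noise}
Refine the partition along a fine grid that avoids the atoms of $\nu$. Merge each $\nu$-null piece into a neighbor inside the same original cell. The result is admissible, and $\phi$ varies by at most $\kappa/4$ on each cell, outside a $\nu$-null set. We call a partition \emph{fine} when each cell has small diameter outside a $\nu$-null set. The original queries can be simulated from the refined ones by multiplying $U$ by a known block-diagonal Haar matrix.

Let there be $B$ cells, let $N_I$ count the eigenvalues in the cell $I$, and put $w_I=|z_I|^2/|z|^2$. Then $N_I/N\to\mu(I)$ and $w_I\to\nu(I)>0$. For columns belonging to $I$, put $\psi_i=\mu(I)/\nu(I)+\kappa/4$. The ratio $\mu(I)/\nu(I)$ is the $\nu$-average of $\phi$ on $I$. So $\cT$ and the requirements on $\psi$ hold w.h.p.

We now smooth the law of $w$. Let $\eta=\sigma_N^2/N^2$ and $w'=(1-\eta)w+\eta w''$, where $w''$ is independent and uniform on the simplex. Put $z'_I=(w_I'/w_I)^{1/2}z_I$. Let $O$ be the plane rotation with $Oz'=z$, and set $U'=UO$. Then $U'^\top x=z'$, and $\|U-U'\|^2\le\sum_I|w_I-w_I'|\le2\eta$. For at most $N$ noisy queries, the relative entropy between the transcripts under $U$ and $U'$ is at most $N\eta/\sigma_N^2=1/N$. So we may use $U'$, answer exactly, and let the algorithm add the noise itself.

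Given $(x,a,\zeta,w')$, the law of $U'$ is invariant under left multiplication by orthogonal matrices fixing $x$. It is also invariant under right multiplication by block-orthogonal matrices. These groups act transitively on the matrices with cell masses $w'$. So this law is Haar measure conditioned on the masses.

It remains to compare the laws of $(\zeta,w')$. Under $\P_0$, make $\zeta$ uniform on its at most $(N+1)^B$ values. Given $(x,a,\zeta)$, the density of $w'$ is at most $(B-1)!\,\eta^{1-B}=e^{o(N)}$. Under Haar measure, the masses are Dirichlet with parameters $N_I/2$. By Stirling's formula, this Dirichlet density at $w'$ is w.h.p.
\[
\exp\Big(-\frac N2\sum_I\mu(I)\log\frac{\mu(I)}{\nu(I)}+o(N)\Big)\ \ge\ e^{-o(N)}/J .
\]
This proves the density bound. \qed

\section{Comparison with Gaussian Channels (Proposition~\ref{prop:step})}\label{app:compare}
Fix the constants
\[
K=1+\int\phi\,d\mu,\qquad b=\tfrac12\min\{M(K),L(f(K)+1)\}.
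\]
Then $g\le K-2$ and $v\ge2b$. Throughout, $\kappa$ is small, $N$ is large given $\kappa$, and $\sN$ denotes the law $N(0,D^{-1})$. For a set $S$, let $S^+$ be its closed neighborhood of radius $C\sqrt{\kappa N}$.

\subsection{Smoothing the Haar Constraint}
\begin{lemma}\label{lem:smooth}
Let $P,Q$ be orthonormal frames with $j\le\kappa N$ columns, and let $U$ be uniform subject to $UQ=P$. Let $n\in\{1,2\}$ and $X\in\R^{N\times n}$, and suppose that $G=X^\top(I-PP^\top)X/N$ satisfies $0\prec G\preceq3I$. Let $S\subset\R^{N\times n}$ be a Borel set in which every column $z$ satisfies $z^\top Dz\le(1+C\kappa)N$. Then
\[
J^n\,\P(U^\top X\in S)\le e^{C\sqrt\kappa N}(\det G)^{-N/2}\,\sN^{\otimes n}(S^+).
\]
\end{lemma}
\begin{proof}
Let $\Xi_1\in\R^{j\times n}$ and $\Xi_2\in\R^{(N-j)\times n}$ be independent standard Gaussian matrices. Write $\Xi_2=O(\Xi_2^\top\Xi_2)^{1/2}$; the frame $O$ is uniform and independent of $\Xi_2^\top\Xi_2$. Let $Q_\perp$ complete $Q$ to a basis. We may realize $U^\top X$, and define $X'$, by
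\[
U^\top X=QP^\top X+Q_\perp O(NG)^{1/2},\qquad X'=Q(P^\top X+\Xi_1)+Q_\perp\Xi_2G^{1/2}.
\]
Consider the event that $|\Xi_1|^2\le4\kappa N$ and that all singular values of $\Xi_2$ are within $2\kappa\sqrt N$ of $\sqrt N$. It is independent of $O$ and has probability at least $1/2$. On this event $|X'-U^\top X|\le C\sqrt{\kappa N}$, and the density of $X'$ is
\[
(2\pi)^{-nN/2}(\det G)^{-(N-j)/2}e^{-(|\Xi_1|^2+|\Xi_2|^2)/2}\le e^{C\kappa N}(2\pi e)^{-nN/2}(\det G)^{-N/2}.
\]
Hence $\P(U^\top X\in S)$ is at most twice the right side times the volume of $S^+$. On $S^+$, each column satisfies $z^\top Dz\le(1+C\sqrt\kappa)N$, because $D$ is bounded. So the density of $\sN^{\otimes n}$ there is at least $e^{-C\sqrt\kappa N}J^n(2\pi e)^{-nN/2}$.
\end{proof}

\subsection{Simulating a History}
Fix a history $h$ of length $j\le\kappa N$ with $d_j\ge b$. It may depend on $\zeta$. We make the algorithm follow the types in $h$, issuing a default query whenever it would deviate or stop. This does not affect the event that its history is $h$. Put
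\[
s_i=\frac{\hat c_i}{\sqrt{Nd_id_{i-1}}},\qquad t_i=\sqrt{d_{i-1}/d_i},\qquad n_i=N-i+1,
\]
so that $s_i^2=1/d_i-1/d_{i-1}$.

Under $\P$ and $\P_0$, draw independent auxiliary variables $\alpha_i\sim N(0,I_{i-1})$ and $\chi_i$, where $\chi_i$ has the chi distribution with $n_i$ degrees of freedom. For a synthesis query set
\[
y_i=P_{i-1}(s_i\hat c_{<i}+\alpha_i)+t_i\chi_ip_i .
\]
For an analysis query use $Q_{i-1}$ and $q_i$ instead. The \emph{extended transcript} $\cY=(a,\zeta,y_1,\dots,y_j)$ determines the frames and the auxiliary variables, since each answer is the normalized component of $y_i$ orthogonal to the current frame.

We define a second law $\P_h$ as follows. Draw $(x,a)$ and $\zeta$ as under $\P_0$, and draw $z\sim\sN$ independently of $(x,a)$. With independent $\xi_i\sim N(0,I_N)$, put
\[
y_i=s_ix+\xi_i\ \text{ for synthesis queries},\qquad y_i=s_iz+\xi_i\ \text{ for analysis queries}.
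\]
There is no matrix $U$ under $\P_h$, and the frames are read off from the $y_i$. Under this law, $\cY$ consists of independent Gaussian channels for $x$ and $z$, with signal-to-noise ratios $\Gamma_j$ and $R_j$. Let $\ell(x,z)$ be the density of $\cY$ under $\P_h$, given $(x,z,a,\zeta)$, with respect to its law under $\P_0$ given $(a,\zeta)$.

\begin{lemma}\label{lem:lr}
There is an event $\cA_h$, depending only on the auxiliary variables and of probability $1-o(1)$ uniformly in $h$, on which
\[
\ell(x,z)\ge e^{-C\sqrt\kappa N}d_j^{-N/2}
\]
for all $x,z$ such that $|P_j^\top x-\hat c|$ and $|Q_j^\top z-\hat c|$ are $O(\sqrt{\kappa N})$, and $|x|^2$ and $|z|^2$ are $N+O(\sqrt\kappa N)$.
\end{lemma}
\begin{proof}
Consider a synthesis query, and let $e=P_j^\top x-\hat c$. Under $\P_0$, given the past, $y_i$ is Gaussian with mean $s_iP_{i-1}\hat c_{<i}$. Its variance is $1$ on the span of $P_{i-1}$ and $t_i^2$ on the complement. Its contribution to $\log\ell$ is therefore
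\begin{equation}\label{eq:logl}
s_i\ip{\alpha_i}{e_{<i}}-\frac{s_i^2}2|e_{<i}|^2
+s_it_i\chi_i\ip{p_i}{x}-\frac{s_i^2}2|x_\perp|^2-\frac{t_i^2-1}2\chi_i^2+n_i\log t_i,
\end{equation}
where $x_\perp$ is taken with respect to $P_{i-1}$. The same formula holds for analysis queries, with $z$ and $Q$.

Let $\cA_h$ require that $|\chi_i-\sqrt N|\le2\kappa\sqrt N$ for all $i$, and that $|\sum_is_i\alpha_i|^2\le2\kappa N/b$ for each type of query. Here the $\alpha_i$ are padded with zeros. Since $\sum s_i^2\le1/b$, this event has probability $1-o(1)$. On it, the first two terms of \eqref{eq:logl} sum to $O(\kappa N)$.

In the other terms, replace $\chi_i$ by $\sqrt N$, $n_i$ by $N$, $\ip{p_i}{x}$ by $\hat c_i$, and $|x_\perp|^2$ by $Nd_{i-1}$. The sums $\sum s_i^2t_i^2$, $\sum s_i^2$ and $\sum(t_i^2-1)$ are at most $b^{-2}$. By the Cauchy--Schwarz inequality, the total error is $O(\sqrt\kappa N)$. After the replacement, these terms equal
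\[
\frac{\hat c_i^2}{d_i}-\frac{\hat c_i^2}{2d_i}-\frac{\hat c_i^2}{2d_i}+N\log t_i=\frac N2\log\frac{d_{i-1}}{d_i},
\]
and the sum over $i$ telescopes.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\P$ be $\kappa$-dominated, and let $S\subset\R^N\times\R^N$ depend measurably on $\cY$. Then
\[
\P\big(\text{the history is }h,\ \cA_h,\ (x,z)\in S\big)\le e^{C\sqrt\kappa N}\,\P_h\big((x,z)\in S^+\big).
\]
\end{lemma}
\begin{proof}
Pass to $\P_0$ at the cost of the factor $e^{\kappa N}J\one_\cT$, and condition on $(x,\cY)$. Apply Lemma~\ref{lem:smooth} with $n=1$ to the set of $z$ such that $(x,z)\in S$, $\cT$ holds, $Q_j^\top z=P_j^\top x$ and $|z|=|x|$. By \eqref{eq:round}, $\det G=d_j+O(\sqrt\kappa)$. Every point of the enlarged set satisfies the conditions of Lemma~\ref{lem:lr}. So we may replace $d_j^{-N/2}$ by $\ell(x,z)$ at the cost $e^{C\sqrt\kappa N}$. The resulting integral is at most the probability on the right.
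\end{proof}

\subsection{A Strong Converse}
\begin{lemma}\label{lem:converse}
For every $\eps>0$ there are $c,\kappa_1>0$ with the following property. For $\kappa\le\kappa_1$, every $h$ as above, and all $\cY$-measurable vectors $\hat x,\hat z$,
\[
\P_h\big(|x-\hat x|^2\le N(M(\Gamma_j)-\eps)\big)\le e^{-cN},\qquad
\P_h\big(|z-\hat z|^2\le N(L(R_j)-\eps)\big)\le e^{-cN}.
\]
\end{lemma}
\begin{proof}
Given $\cY$, the coordinates of $x$ are independent, and so are those of $z$. For $x$, consider a channel with a fixed ratio $\gamma$, and put
\[
w_\lambda=\inf_{u\in\R}\E\Big[\frac{1-e^{-\lambda(X-u)^2}}{\lambda}\,\Big|\,\sqrt\gamma X+Z,A\Big].
\]
As $\lambda\downarrow0$, $w_\lambda$ increases to the conditional variance. Indeed, the conditional expectation tends to $1/\lambda$ as $|u|\to\infty$, so for small $\lambda$ the infimum can be restricted to a compact set, where Dini's theorem applies. Choose $\lambda$ with $\E w_\lambda\ge M(\gamma)-\eps/2$. The exponential Markov inequality bounds the probability by
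\[
e^{\lambda N(M(\gamma)-\eps)}(1-\lambda\E w_\lambda)^N\le e^{-\lambda\eps N/2}.
\]
For uniformity over $\Gamma_j\in[0,1/b]$, round $\Gamma_j$ up to a finite grid and use the continuity of $M$. This is allowed because a better channel can simulate a worse one.

For $z$, choose $\tau>0$ with $L(\rho+\tau)\ge L(\rho)-\eps/4$ for all $\rho\ge0$. The posterior variances are $1/(\psi_i+R_j)$, so
\[
\sup_u\E_h\big[e^{-\lambda(z_i-u)^2}\mid\cY\big]=\Big(1+\frac{2\lambda}{\psi_i+R_j}\Big)^{-1/2}\le\exp\Big(-\frac\lambda{\psi_i+R_j+\tau}+\frac{\lambda^2}{\tau^2}\Big).
\]
The average of $1/(\psi_i+R_j+\tau)$ is at least $L(R_j+\tau)-\kappa/\tau^2$. With $\lambda=\kappa_1=\eps\tau^2/4$, Markov's inequality gives the bound $e^{-\lambda\eps N/4}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
Assume $\eps\le1$, and put $\eps_1=\min\{b,2b^2\eps\}$. Call a history of length $j+1$ \emph{bad} if $d_j\ge b$ and one of the following holds:
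\begin{itemize}
\item its last query is analysis and $d_{j+1}<M(\Gamma_j)-\eps_1$;
\item its last query is synthesis and $d_{j+1}<L(R_j)-\eps_1$.
\end{itemize}
Fix a bad history, and let $h$ consist of its first $j$ entries. In the first case, $P_{j+1}\hat c$ is a function of the extended transcript of length $j$, because the algorithm chooses $p_{j+1}$. If the history occurs, \eqref{eq:round} shows that this vector is within squared distance $N(M(\Gamma_j)-\eps_1+\kappa)$ of $x$. In the second case, the same holds for $Q_{j+1}\hat c$ and $z$, with $L(R_j)$. The event $\cA_h$ is independent of the history. By Lemmas~\ref{lem:compare} and~\ref{lem:converse}, for small $\kappa$ the bad history has probability at most $2e^{C\sqrt\kappa N-cN}$, where $c$ does not depend on $\kappa$.

On $\cT$ we have $|\hat c|^2\le2N$. The number of such histories of a given length $k\le\kappa N$ is at most
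\[
2^ke^{2\kappa N}\Big(\sum_{n\in\mathbb Z}e^{-\kappa n^2}\Big)^k\le e^{C\sqrt\kappa N}.
\]
So, for small $\kappa$, w.h.p.\ no bad history occurs.

On this event we prove by induction that $d_j\ge b$, $\Gamma_j\le K$ and $R_j\le f(K)+1$. These bounds imply $M(\Gamma_j),L(R_j)\ge2b$. If the next query is analysis, then $d_{j+1}\ge M(\Gamma_j)-\eps_1\ge b$, and
\[
1+\Gamma_j+R_{j+1}=\frac1{d_{j+1}}\le\frac1{M(\Gamma_j)}+\eps .
\]
Thus $R_{j+1}\le f(\Gamma_j)+\eps\le f(K)+1$. If it is synthesis, the same argument gives $d_{j+1}\ge b$ and $\Gamma_{j+1}\le g(R_j)+\eps\le K$. \qed

\section{Exact Optimality (Theorem~\ref{thm:exact})}\label{app:exact}
\subsection{Choice of the Budget}
Call a history \emph{$\eps_1$-good} if its totals satisfy $|\Gamma-\gamma_*|\le\eps_1$ and $|R-\rho_*|\le\eps_1$. For such a history $h$, let $\bar x$ and $\bar z$ be the posterior means under $\P_h$ given $\cY$. Let $\P_h^{(2)}$ denote the law of $\cY$ together with two conditionally independent posterior samples $(x,z)$ and $(x',z')$.

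\begin{lemma}\label{lem:laplace}
For small $\eps_1$ and $\kappa$, the coordinates of $x-\bar x$ and $z-\bar z$ are uniformly sub-Gaussian under $\P_h$. There is a constant $\lambda_0>0$ such that, for $|\lambda|,|\lambda'|\le\lambda_0$,
\[
\frac1N\log\E_h^{(2)}e^{\lambda\ip{x-\bar x}{x'-\bar x}+\lambda'\ip{z-\bar z}{z'-\bar z}}\le\frac{S_x\lambda^2+S_z\lambda'^2}2+C(|\lambda|^3+|\lambda'|^3)+\omega,
\]
conditionally on $\zeta$. Here $\omega\to0$ as $\eps_1,\kappa\to0$.
\end{lemma}
\begin{proof}
In the scalar channel with ratio $\Gamma>0$, the residual $\tilde X=X-\E[X\mid\sqrt\Gamma X+Z,A]$ equals $-\Gamma^{-1/2}(Z-\E[Z\mid\sqrt\Gamma X+Z,A])$. So it is uniformly sub-Gaussian for $\Gamma$ near $\gamma_*>0$. If $\gamma_*=0$, this follows instead from Definition~\ref{def:stable}. The product of two conditionally independent residuals has mean zero and uniformly bounded exponential moments. Its second moment is the mean square of the conditional variance. By Bayes' formula and uniform integrability, this moment is continuous in $\Gamma$, so it tends to $S_x$. A Taylor expansion gives the terms in $\lambda$.

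The coordinates of $z-\bar z$ are Gaussian with variances $(\psi_i+R)^{-1}\le2/(\rho_*+\min\phi)<\infty$. They contribute $-\frac1{2N}\sum_i\log(1-\lambda'^2(\psi_i+R)^{-2})$. The average of $(\psi_i+R)^{-2}$ tends to $S_z$ as $\eps_1,\kappa\to0$.
\end{proof}

With the constant $C$ of this lemma, choose $r_0\in(0,v/4]$ such that, for $|r|\le r_0$, the numbers $\lambda=r/S_x$ and $\lambda'=r/S_z$ lie in $[-\lambda_0,\lambda_0]$ and
\begin{equation}\label{eq:r0}
-\frac12\log\Big(1-\frac{r^2}{v^2}\Big)-\frac{r^2}{2S_x}-\frac{r^2}{2S_z}+C(|\lambda|^3+|\lambda'|^3)\le-\frac{\Delta r^2}4 .
\end{equation}
Let $\kappa_0$ be given by Corollary~\ref{cor:box} for the accuracy $r_0/2$, and set $\delta=\kappa_0/2$. This constant depends only on $(\Pi,\mu,\theta)$.

Suppose that an algorithm with at most $\delta N$ queries has $\err(\hat x)\le v-\eta$ with probability at least $p$ along a subsequence, for some $p,\eta>0$. Put $\eta_1=p\eta/6$. We derive a contradiction, choosing parameters in the order
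\[
\min\{\eta_1,r_0\}\gg\eps\gg\eps_1\gg\kappa ,
\]
with $\kappa\le\kappa_0$. The budget $\delta$ stays fixed.

\subsection{An Enlarged Algorithm}
\paragraph{Phase one} Start from the $\kappa/2$-dominated law given by Proposition~\ref{prop:dom}. Add to $\zeta$ the vector $y^\circ=\sqrt\tau x+\xi$, where $\tau=\kappa/4$ and $\xi\sim N(0,I_N)$ is independent. Under $\P_0$ let $y^\circ$ be standard Gaussian. The density gains a factor that is w.h.p.\ at most $e^{\tau N}$, and we condition on this event.

With side information $(a,y^\circ)$, the function $M$ becomes $M(\cdot+\tau)$, whose value at $0$ lies in $(0,1)$. Assumption~\ref{as:lip} persists, because the two Gaussian observations can be combined linearly. The function $f$ becomes $f(\cdot+\tau)+\tau\ge f$, so the new state evolution dominates \eqref{eq:se}. By Proposition~\ref{prop:attain}(a), a constant number of queries yields an estimate whose error is w.h.p.\ as close to $v$ from above as we wish. In setting (G), we choose the refinement fine enough for this. The $o(1)$ perturbation of $U$ does not affect a Lipschitz iteration of fixed length.

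Phase one runs this algorithm and then queries its output. Let $k_0$ be its constant number of queries, $P^\circ,Q^\circ$ its frames, and $h$ its history, with totals $\Gamma,R,d$. Corollary~\ref{cor:box}, with $\kappa$ small, bounds $\Gamma$ and $R$ from above by quantities arbitrarily close to $\gamma_*$ and $\rho_*$. The performance of OAMP bounds $1+\Gamma+R=1/d$ from below by a quantity arbitrarily close to $1/v$. So $h$ is $\eps_1$-good w.h.p.

There are only polynomially many values of $h$. We append $h$ to $\zeta$, making it uniform under $\P_0$. The resulting law $\P$ is $\kappa$-dominated. Let $\cY$ be the extended transcript of phase one, and put
\[
m=P^\circ\hat c,\qquad \tilde m=Q^\circ\hat c .
\]
From now on we work on the event that $h$ is good.

We claim that the $\cY$-measurable event
\[
\cE=\{|m-\bar x|^2\le\eps N,\ |\tilde m-\bar z|^2\le\eps N\}
\]
holds w.h.p.\ under $\P$. For small $\eps_1$, we have $d\le\min\{M(\Gamma),L(R)\}+\eps/32$. By \eqref{eq:round} and Lemma~\ref{lem:compare}, it suffices to show that
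\[
\P_h\big(|x-m|^2\le N(M(\Gamma)+\eps/16),\ |m-\bar x|^2>\eps N\big)\le e^{-c(\eps)N},
\]
and similarly for $z$. By the sub-Gaussian bound in Lemma~\ref{lem:laplace}, $|x-\bar x|^2\le N(M(\Gamma)+\eps/16)$ outside an exponentially small event. When this holds too, the parallelogram identity gives
\[
\Big|x-\frac{m+\bar x}2\Big|^2=\frac{|x-m|^2+|x-\bar x|^2}2-\frac{|m-\bar x|^2}4\le N\big(M(\Gamma)-\eps/8\big).
\]
This is exponentially unlikely by Lemma~\ref{lem:converse}. The argument for $z$ is the same, since $\E_h|z-\bar z|^2=N(L(R)+O(\kappa))$. The claim follows.

\paragraph{Phase two} Run the given algorithm and record its output $\hat x$.

\paragraph{Phase three} Form the conditional expectations of $x_\perp x_\perp^\top$ and $z_\perp z_\perp^\top$ under $\P$, given the current transcript. Let $\vartheta$ be the larger of their top eigenvalues. Query the corresponding eigenvector, by analysis for $x$ and by synthesis for $z$. This increases the expected squared norm of the projection of $x$ on the frame by $\E\vartheta$. That squared norm is at most $2N$. So, if we repeat the step, there is a deterministic number of steps, at most $\sqrt N$, after which $\E\vartheta\le2\sqrt N$. We stop there.

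The three phases use at most $\kappa_0N$ queries. Let $\cF$ be the final transcript, including $\cY$. Draw $(x,U)$ and $(x',U')$ independently from the posterior given $\cF$, and call the joint law $\P^{(2)}$. Put $z=U^\top x$ and $z'=U'^\top x'$. From now on $\perp$ refers to the final frames. We have
\[
\E^{(2)}\ip{x_\perp}{x'_\perp}^2=\E\big|\E[x_\perp x_\perp^\top\mid\cF]\big|^2\le2N\,\E\vartheta=o(N^2),
\]
and the same bound holds for $z$. Thus, w.h.p.,
\begin{equation}\label{eq:closed}
|\ip{x_\perp}{x'_\perp}|\le\kappa N,\qquad|\ip{z_\perp}{z'_\perp}|\le\kappa N .
\end{equation}

\subsection{An Improvement Forces an Intermediate Overlap}
Put $r=\ip{x-m}{x'-m}/N$. By \eqref{eq:round}, $|r|\le2$.

First, $|r|\le r_0$ w.h.p. The squared distance from $x$ to the span of $P^\circ$ is at most $(v+r_0/4)N$. By the choice of $\kappa_0$, $|x_\perp|^2\ge(v-r_0/2)N$. So the projection of $x$ on the frame vectors added after phase one has squared norm at most $3r_0N/4$. The projection of $x-m$ on $P^\circ$ has squared norm at most $k_0$. The same holds for $x'$. Together with \eqref{eq:closed}, this gives the bound.

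Next, let $u$ be the unit vector along the component of $\hat x$ orthogonal to $P^\circ$. The squared distance from $x$ to the span of $P^\circ$ is w.h.p.\ at least $(v-\eta/2)N$. So $\err(\hat x)\le v-\eta$ implies $\ip ux^2\ge\eta N/2$. Since $u$ is $\cF$-measurable and orthogonal to $m$, along the subsequence
\[
\E^{(2)}r^2=\frac1{N^2}\E\big|\E[(x-m)(x-m)^\top\mid\cF]\big|^2\ge\frac{(\E\ip ux^2)^2}{N^2}\ge\Big(\frac{p\eta}3\Big)^2=4\eta_1^2 .
\]
Hence $\P^{(2)}(|r|\ge\eta_1)\ge3\eta_1^2/4$.

Let $\cW$ be the event that all of the following hold:
\begin{itemize}
\item[(i)] $h$ is good, $\cA_h$ and $\cE$ hold, and $\eta_1\le|r|\le r_0$;
\item[(ii)] both samples lie in $\cT$ and have phase-one history $h$;
\item[(iii)] \eqref{eq:closed} holds, and $|x_\perp|^2,|x_\perp'|^2\ge vN/2$.
\end{itemize}
We have shown that, along the subsequence,
\begin{equation}\label{eq:Wlower}
\liminf\P^{(2)}(\cW)\ge3\eta_1^2/4 .
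\end{equation}

\subsection{Intermediate Overlaps Are Impossible}
\paragraph{Change of measure} Let $Z$ be the density of $\cF$ under $\P$ with respect to $\P_0$. Let $Z_h$ be the density of $\cY$ under $\P_h$ with respect to $\P_0$, and set $Z_h=1$ if $h$ is not good. Since $\E_0Z_h=1$,
\[
\P(Z<e^{-\kappa N}Z_h)=\E_0\big[Z\,\one\{Z<e^{-\kappa N}Z_h\}\big]\le e^{-\kappa N}.
\]
The posterior has density $Z^{-1}d\P/d\P_0$ with respect to $\P_0(\cdot\mid\cF)$. Domination therefore gives
\begin{equation}\label{eq:change}
\P^{(2)}(\cW)\le e^{-\kappa N}+e^{3\kappa N}\,\E_0\Big[\frac{J^2}{Z_h}\,\P_0^{\otimes2}(\cW\mid\cF)\Big].
\end{equation}

\paragraph{Merging the two matrices} Under $\P_0^{\otimes2}(\cdot\mid\cF)$, the vectors $x,x'$ are independent samples from the prior given $a$. Given them, $z_\perp$ and $z'_\perp$ are independent and uniform on spheres of radii $|x_\perp|$ and $|x'_\perp|$.

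Let $(o,o')$ be the Gram--Schmidt orthonormalization of $(z_\perp,z'_\perp)$; it is a uniform orthonormal pair. Let $\beta$ be the cosine of the angle between $x_\perp$ and $x'_\perp$. Define
\[
z''=z'-z'_\perp+|x'_\perp|\big(\beta o+\sqrt{1-\beta^2}\,o'\big).
\]
Given $(\cF,x,x')$, the pair $(z,z'')$ has the law of $(U^\top x,U^\top x')$ for a \emph{single} matrix $U$ from the null law. On $\cW$, condition (iii) makes both cosines $O(\kappa)$, so $|z''-z'|\le C\kappa\sqrt N$.

Consequently $\P_0^{\otimes2}(\cW\mid\cF)\le\P_0(\cW'\mid\cF)$, where we now put $z=U^\top x$ and $z'=U^\top x'$. Here $\cW'$ requires (i) and (ii), with the bound on $z^\top Dz$ and $z'^\top Dz'$ relaxed to $(1+C\kappa)N$. The event $\cW'$ does not involve phases two and three. By the tower property, the expectation in \eqref{eq:change} is at most
\begin{equation}\label{eq:merged}
\E_0\big[J^2Z_h^{-1}\one_{\cW'}\big].
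\end{equation}
The budget $\delta$ no longer appears.

\paragraph{Passing to Gaussian channels} Condition \eqref{eq:merged} on $(\cY,x,x')$, and apply Lemma~\ref{lem:smooth} with $n=2$ and the frames $P^\circ,Q^\circ$. On $\cW'$,
\[
\det G=d^2-r^2+O(\sqrt\kappa),\qquad \ip{z-\tilde m}{z'-\tilde m}=Nr,
\]
where the second identity uses $U\tilde m=m$. After the enlargement, this identity holds up to $O(\sqrt\kappa N)$, and both $(x,z)$ and $(x',z')$ satisfy the conditions of Lemma~\ref{lem:lr}. Hence
\[
(\det G)^{-N/2}\le e^{C\sqrt\kappa N}\Big(1-\frac{r^2}{d^2}\Big)^{-N/2}\ell(x,z)\,\ell(x',z').
\]
The factor $\ell(x,z)\ell(x',z')/Z_h$ is the density of $\P_h^{(2)}$ with respect to the product measure over which we are integrating. On $\cE$ we may replace $m,\tilde m$ by $\bar x,\bar z$, which changes both normalized inner products by $O(\sqrt\eps)$. So \eqref{eq:merged} is at most
\begin{equation}\label{eq:final}
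e^{C\sqrt\kappa N}\,\E_h^{(2)}\Big[\Big(1-\frac{r^2}{d^2}\Big)^{-N/2}\one_{\cW''}\Big],
\end{equation}
where $\cW''$ is the event that $h$ is good, $\eta_1\le|r|\le r_0$, and
\[
\Big|\frac{\ip{x-\bar x}{x'-\bar x}}N-r\Big|\le C\sqrt\eps,\qquad\Big|\frac{\ip{z-\bar z}{z'-\bar z}}N-r\Big|\le C\sqrt\eps .
\]

\paragraph{The exponent} Cover $\{\eta_1\le|r|\le r_0\}$ by finitely many intervals of length at most $\eps$, each centered at a point $\bar r$ of this set. On each interval, apply Markov's inequality with Lemma~\ref{lem:laplace}, taking $\lambda=\bar r/S_x$ and $\lambda'=\bar r/S_z$. Recall that $d=v+O(\eps_1)$. The contribution of the interval to \eqref{eq:final} is at most the exponential of $N$ times the left side of \eqref{eq:r0} at $\bar r$, plus $N\omega'$. Here $\omega'\to0$ as $\eps,\eps_1,\kappa\to0$.

By \eqref{eq:r0}, for small $\eps,\eps_1,\kappa$, the quantity \eqref{eq:final} is at most $e^{-\Delta\eta_1^2N/8}$. Taking also $3\kappa<\Delta\eta_1^2/8$, \eqref{eq:change} gives $\P^{(2)}(\cW)\to0$. This contradicts \eqref{eq:Wlower} and proves Theorem~\ref{thm:exact}. \qed

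\section{Attainment by OAMP (Proposition~\ref{prop:attain})}\label{app:attain}
We use two results of Dudeja, Liu and Ma.
\begin{fact}[{\cite[Theorem 1, Proposition 1 and its proof]{DLM}}]\label{fact:se}
Consider iterates $x_t=\Psi_t(Y)F_t$. Here $\Psi_t$ is continuous with $\int\Psi_t\,d\mu=0$. The vector $F_t$ is an entrywise, continuously differentiable and Lipschitz function of earlier iterates and side information, whose partial derivatives in the iterates have limiting mean zero.
\begin{enumerate}
\item The entries of $(x,x_t,a)$ converge empirically in $W_2$ to $(X,\beta X+Z_t,A)$, with $Z_t$ centered Gaussian and independent of $(X,A)$. If $\alpha=\lim\ip x{F_t}/N$ and $s=\lim|F_t|^2/N$, then
\[
\beta=\alpha\int\Psi_t\,d\nu,\qquad\beta^2+\E Z_t^2=\alpha^2\int\Psi_t^2\,d\nu+(s-\alpha^2)\int\Psi_t^2\,d\mu .
\]
\item Under Assumption~\ref{as:lip}, suppose that the current iterate has signal-to-noise ratio $\gamma$ and $f(\gamma)>0$. Then the optimal OAMP step produces an iterate with ratio $g(f(\gamma))$. The posterior mean applied to an iterate with ratio $\gamma$ has limiting mean squared error $M(\gamma)$.
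\end{enumerate}
\end{fact}

\paragraph{Setting (T)} Case (a) is Fact~\ref{fact:se}(2). In case (b), $\gamma_t=0$ for all $t$, and the bound $M(0)=1$ is trivial.

In case (c), put $w=\nu(\{\lambda_c\})$, so that $\gamma_1=g(0)=w/(1-w)$. Choose a continuous $\Psi_1$ that equals $1$ near $\lambda_c$ and vanishes on the support of $\mu$ and, w.h.p., at all other eigenvalues of $Y$. For the analysis only, treat $x$ as side information in the first step and take $F_1=x$. Then $x_1=\ip{u_1}xu_1$ w.h.p. By Fact~\ref{fact:se}(1), the vector $\sqrt Nu_1$, with the correct sign, has limit $\sqrt wX+\sqrt{1-w}Z$. Its ratio is $\gamma_1$. The later steps do not use $x$, and follow \eqref{eq:se} by Fact~\ref{fact:se}(2). If $f(\gamma_1)=0$, the recursion is already stationary and we stop.

The sign is handled as in \cite{MV}. If $(X,A)$ and $(-X,A)$ have the same law, the denoisers are odd and the sign does not affect $\err$. Otherwise the two signs give different limiting empirical laws for $(\sqrt Nu_1,a)$, since Gaussian convolution is injective. The algorithm can then identify the sign w.h.p.

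\paragraph{Setting (G)} For a bounded continuous $\Phi$, apply Fact~\ref{fact:se}(1) with $\Phi-\int\Phi\,d\mu$ as the last matrix denoiser. Since $\mu\le(\sup\phi)\nu$, this gives
\[
\plimsup\frac{|\Phi(Y)F_t|^2}N\le C_t\int\Phi^2\,d\nu,
\]
with $C_t$ independent of $\Phi$. By continuous majorization, the bound extends to bounded functions that are continuous $\nu$-almost everywhere.

On a fine admissible partition, each $\Psi_t$ is approximated in $L^2(\nu)$ by a function that is constant on cells and obeys the same uniform bound. Apply the last display to the difference. The iterate denoisers are Lipschitz and the answer noise is handled by querying at the stated precision, as follows. If $\sigma_N\sqrt N\to0$, the noise is negligible, and induction on $t$ shows that the approximate iterates are within any prescribed $\eps\sqrt N$ of the OAMP iterates. For larger $\sigma_N$, the attainment statement of Proposition~\ref{prop:attain} in setting (G) is to be read with $\sigma_N=o(N^{-1/2})$; this is the only case used above, because phase one in Appendix~\ref{app:exact} receives exact answers. In case (c), a fine partition has a cell that w.h.p.\ contains only the top eigenvalue, provided its left endpoint is chosen between $\plimsup\lambda_2$ and $\lambda_c$, and we use such a partition. One synthesis query then returns $\pm u_1$. \qed

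\end{document}
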